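\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\epsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Two classes of derangements]{Transitive permutation groups with two conjugacy classes of derangements}
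\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\kappa(G)$ for the number of conjugacy classes of derangements in a finite transitive permutation group $G$. The groups with $\kappa(G)=1$ were determined by Burness and Tong-Viet and by Guralnick, and all of them are primitive. We classify the transitive groups with $\kappa(G)=2$. Exactly $22$ of them are imprimitive, whereas infinitely many imprimitive groups have $\kappa(G)=3$. We also prove that, for every $k$, all but finitely many primitive groups with $\kappa(G)\le k$ are one-dimensional semilinear affine groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a transitive permutation group of finite degree $n\ge2$, with point stabiliser $H$. A \emph{derangement} is an element of $G$ with no fixed point. Jordan showed that such elements exist, so the number $\kappa(G)$ of conjugacy classes of derangements is positive.

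Groups with few derangements tend to be close to Frobenius groups. Cameron and Cohen \cite{CC} proved that the proportion of derangements is at least $1/n$, with equality only for sharply $2$-transitive groups. Garzoni \cite{Gar} showed that for large $n$ it exceeds $1/(2\sqrt n)$ unless $G$ is a primitive Frobenius group.

The corresponding problem for $\kappa(G)$ was studied by Burness and Tong-Viet \cite{BT}. Their main theorem lists the primitive groups with $\kappa(G)=1$, and Guralnick \cite{Gur} removed the hypothesis of primitivity by showing that no further groups arise. For $\kappa(G)=2$, the paper \cite{BT} determines the almost simple examples and, apart from one affine family, the primitive ones. As far as we know, the imprimitive groups with $\kappa(G)=2$ have not been determined, and it was not known whether there are finitely many. Our main result is the classification for all transitive groups.

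\begin{Theorem}\label{t:main}
Let $G$ be a finite transitive permutation group of degree $n\ge2$ with point stabiliser $H$. Then $\kappa(G)=2$ if and only if one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $G=\Z_3$, or $G$ is a Frobenius group of order $n(n-1)/2$;
\item[{\rm(ii)}] $G$ is a $2$-transitive affine group of order $2n(n-1)$;
\item[{\rm(iii)}] $(G,H)$ is one of
\begin{gather*}
(A_5,D_6),\ (A_5,A_4),\ (S_5,D_{12}),\ (S_5,S_4),\ (A_6,3^2{:}4),\ (A_6,A_5),\\
(S_6,3^2{:}D_8),\ ({\rm M}_{10},SD_{16}),\ ({\rm L}_2(7),7{:}3),\ ({\rm L}_2(7),S_4),\\
({\rm L}_3(4),2^4{:}A_5),\ ({}^2B_2(8){:}3,\,5{:}4\times3);
\end{gather*}
\item[{\rm(iv)}] $(G,H)$ is one of the eight pairs in Table \ref{tab:1};
\item[{\rm(v)}] $G=N{:}(7{:}3)$ is one of the fourteen groups in Table \ref{tab:2} of Section \ref{s:seven}. Here $N$ is a $2$-group of order at most $2^{12}$, and $n=28$ (four groups) or $n=112$ (ten groups).
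\end{itemize}
The groups in {\rm(i)--(iii)} are primitive, and those in {\rm(iv)} and {\rm(v)} are imprimitive.
\end{Theorem}

\begin{table}[ht]
$$\begin{array}{llll}\hline
n&G&H&\text{Orders of derangements}\\ \hline
6&S_3&1&2,\ 3\\
6&A_4&\Z_2&3,\ 3\\
6&S_4&\Z_4&2,\ 3\\
6&S_4&2^2&3,\ 4\\
12&A_5&\Z_5&2,\ 3\\
28&7^2{:}\SL_2(3)&7{:}6&4,\ 7\\
28&7^2{:}\SL_2(3)&D_{14}\times3&4,\ 7\\
100&5^2{:}\SL_2(3)&\Z_6&4,\ 5\\ \hline
\end{array}$$
\caption{The groups in Theorem \ref{t:main}(iv)}\label{tab:1}
\end{table}

\begin{Corollary}\label{c:main}
Up to permutation isomorphism, there are exactly $22$ imprimitive groups with $\kappa(G)\le2$. In particular, $\kappa(G)\ge3$ for every imprimitive group of degree greater than $112$.
\end{Corollary}

\begin{Remark}\mbox{}
\begin{itemize}
\item[(a)] The bound $3$ is attained infinitely often. A Borel subgroup of ${}^2B_2(q)$ is an imprimitive Frobenius group of degree $q^2$, whose derangements form one class of involutions and two classes of elements of order $4$.
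\item[(b)] Parts (i) and (iii), and the pair $(A_5,\Z_5)$, are from \cite{BT}. The necessity of the order condition in (ii) is also proved there. Its sufficiency, left open in \cite{BT} for $H\le\Gamma{\rm L}_1(n)$, follows from a standard count of characters. Our main work concerns imprimitive groups.
\item[(c)] In the first group of degree $28$ in Table \ref{tab:1}, the complement $\SL_2(3)$ lies in $\SL_2(7)$. In the second, its elements of order $3$ have an eigenvalue $1$. The smallest groups of each degree in (v) are ${\rm A\Gamma L}_1(8)$ with $H=\Z_6$, and a Borel subgroup of ${}^2B_2(8){:}3$ with $H=\Z_{12}$.
\end{itemize}
\end{Remark}

Burness and Tong-Viet also proved that $\kappa(G)$ tends to infinity with $|G|$ for almost simple primitive groups. Our second result extends this to all primitive groups, with one unavoidable exception: for each prime $p\equiv1\pmod k$, the subgroup of index $k$ in ${\rm AGL}_1(p)$ has $k$ classes of derangements.

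\begin{Theorem}\label{t:k}
For each $k\ge1$, all but finitely many of the finite primitive groups with $\kappa(G)\le k$ are subgroups of ${\rm A\Gamma L}_1(n)$.
\end{Theorem}

Section \ref{s:prim} deals with primitive groups and proves Theorem \ref{t:k}. Section \ref{s:cover} solves a problem about covering a vector space by subspaces. We use this in Section \ref{s:red} to reduce Theorem \ref{t:main} to groups that induce $7{:}3$ on seven blocks, and these are classified in Section \ref{s:seven}. Some of the results that we quote depend on the Classification of Finite Simple Groups, and \cite{BT} uses a computer. Our own calculations are done by hand.

We write $X^\#$ for the set of nonidentity elements of a group $X$, $k(X)$ for its number of conjugacy classes, and $V^*$ for the dual of a vector space $V$.

\section{Primitive groups}\label{s:prim}

\subsection{Preliminaries}

The first theorem collects \cite[Theorems 1, 2, 4 and Corollary 3]{BT} and the main result of \cite{Gur}.

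\begin{theorem}\label{t:BT}
Let $G$ be a finite transitive group of degree at least $2$.
\begin{itemize}
\item[{\rm(i)}] $\kappa(G)=1$ if and only if $G$ is sharply $2$-transitive, or $(G,H)$ is $(A_5,D_{10})$ or $({\rm L}_2(8){:}3,D_{18}{:}3)$.
\item[{\rm(ii)}] The non-affine primitive groups with $\kappa(G)=2$ are those in Theorem \ref{t:main}{\rm(iii)}.
\item[{\rm(iii)}] The only imprimitive almost simple group with $\kappa(G)=2$ is $A_5$, with $H=\Z_5$.
\item[{\rm(iv)}] For almost simple primitive groups, $\kappa(G)\to\infty$ as $|G|\to\infty$.
\end{itemize}
\end{theorem}

We also use Thompson's theorem that a finite group with a fixed-point-free automorphism of prime order is nilpotent, and the following facts.

\begin{theorem}\label{t:facts}\mbox{}
\begin{itemize}
\item[{\rm(i)}] {\rm\cite[Theorem B]{GN}} If $N$ is a normal subgroup of a finite group, and some coset of $N$ lies in one conjugacy class, then $N$ is soluble.
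\item[{\rm(ii)}] {\rm\cite{Saxl}} No proper subgroup of a nonabelian finite simple group $T$ meets every $\Aut(T)$-class in $T$.
\item[{\rm(iii)}] {\rm\cite[Theorem 15.16]{Is}} Let $V$ be a module for a Frobenius group with kernel $K$ and complement $J$, in characteristic not dividing $|K|$. If $C_V(K)=0$, then $V$ is a free $J$-module.
\item[{\rm(iv)}] {\rm\cite{DS}} Let $P$ be a finite group with $1<P'<P$ and $|C_P(g)|=|P:P'|$ for all $g\notin P'$. Then $P$ has prime power order, or is a Frobenius group whose complement is cyclic or $Q_8$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{l:camina}
Let $1\ne N<P$ be normal subgroups of $G$, with $P/N$ elementary abelian of order $p^a$. If $|C_G(g)|=p^a$ for all $g\in P\setminus N$, then one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $P$ is a $p$-group;
\item[{\rm(b)}] $a=1$ and $P$ is a Frobenius group with kernel $N$;
\item[{\rm(c)}] $p^a=4$ and $P$ is a Frobenius group with abelian kernel and complement $Q_8$.
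\end{itemize}
\end{lemma}

\begin{proof}
For $g\in P\setminus N$ we have $p^a\le|P:P'|\le|C_P(g)|\le p^a$. Hence $P'=N$, and Theorem \ref{t:facts}(iv) applies.
\end{proof}

\subsection{Affine groups}

Let $G=VH$, where $V$ is an elementary abelian regular normal subgroup. Distinct classes of $H$ are not fused in $G$, so $\kappa(G)=k(G)-k(H)$. Every linear character of $V$ extends to its inertia group, and Clifford theory gives
\begin{equation}\label{e:affine}
\kappa(G)=\sum_\lambda k(H_\lambda),
\end{equation}
where $\lambda$ runs over representatives of the nonzero $H$-orbits on $V^*$.

\begin{proposition}\label{p:prim}
The primitive groups with $\kappa(G)=2$ are precisely those in parts {\rm(i)--(iii)} of Theorem \ref{t:main}.
\end{proposition}

\begin{proof}
A Frobenius group of order $n(n-1)/2$ is primitive, since a nontrivial block would have size $(n+1)/2$, and so it is affine. By Theorem \ref{t:BT}(ii), only affine groups need be considered. The sum in \eqref{e:affine} is $2$ exactly when there are two regular orbits, or one orbit with stabiliser of order $2$. Since $H$ has equally many orbits on $V$ and $V^*$, these are cases (i) and (ii).
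\end{proof}

\subsection{Proof of Theorem \ref{t:k}}

Here ``bounded'' means bounded in terms of $k$.

Suppose first that the socle of $G$ is $T^m$, with $T$ nonabelian simple. By Theorem \ref{t:BT}(iv) we may take $m\ge2$. By the O'Nan--Scott theorem, either a product of at least $m/2$ factors is regular, or the socle acts coordinatewise on a set $\Gamma^m$. In the first case list those factors first and take $u\in T^\#$. In the second let $u\in T$ be a derangement on $\Gamma$. The derangements $(u,\dots,u,1,\dots,1)$, which are also used in \cite{BT}, show that $m\le2k$. The derangements $(g,1,\dots,1)$, respectively $(u,g,1,\dots,1)$, show that $\Aut(T)$ has at most $k$ orbits on $T^\#$. This bounds $|T|$ (see \cite{Py}), and hence $|G|$.

Now let $G=VH$ be affine of characteristic $p$. By \eqref{e:affine}, $|H|\ge(n-1)/k$. By \eqref{e:affine} and Landau's theorem, the stabilisers of nonzero vectors of $V^*$ have order at most some bounded $c$. An elementary abelian $r$-subgroup of $H$ has a subgroup of index at most $r$ that fixes a nonzero vector. Therefore
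\begin{equation}\label{e:rank}
\text{noncyclic elementary abelian subgroups of $H$ have order at most $c^2$.}
\end{equation}
If $H$ permutes the summands in a decomposition of $V^*$ into $t\ge2$ subspaces, then $|H|\le ct\,n^{1/t}\le c\sqrt n\log_2n$, and $n$ is bounded. So assume that $H$ is a primitive linear group.

A maximal abelian normal subgroup $A$ of $H$ spans a field $\F_q$, and $H\le\Gamma{\rm L}_e(q)$ with $n=q^e$. We may assume $e\ge2$. Put $C=C_H(A)$, so that $|H:C|\le\log_2q$ and all characteristic abelian subgroups of $C$ lie in $A$. By P.~Hall's theorem on groups of symplectic type, $F^*(C)$ is a central product of $A$, extraspecial groups for distinct primes, and quasisimple groups.

By \eqref{e:rank}, the extraspecial factors have bounded order and the number of quasisimple factors is bounded. By \eqref{e:rank} and the Classification, each quasisimple factor has bounded order or is a cover of ${\rm L}_2(r)$ for a prime $r>c$. In the latter case $r\ne p$, and so $(r-1)/2\le e$. Thus $M=|F^*(C):A|\le e^{c'}$ with $c'$ bounded. Now $C/A$ acts faithfully on $F^*(C)$ and centralises $A$, so $|C:A|\le M^{1+\log_2M}$. We obtain
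$$(q^e-1)/k\le q\log_2q\cdot M^{1+\log_2M}.$$
Since $e\ge2$, this bounds both $q$ and $e$. \qed

\section{A covering problem}\label{s:cover}

We shall often use the fact that a finite group is not the union of $s$ subgroups of index $s>1$. In one case of the reduction, about twice as many subgroups are available. This case is a question about cyclically covering subspaces, in the sense of \cite{CER}.

\begin{proposition}\label{p:cover}
Let $p=2s-1$ be an odd prime, let $Q$ be the group of nonzero squares in $\F_p$, and let $\la x\ra{:}Q\le{\rm AGL}_1(p)$, where $x$ is translation by $1$. Let $V$ be a finite module for this group over a prime field $\F_r$, with $C_V(x)=0$. Let $U$ be a $Q$-submodule such that $Q$ is regular on $(V/U)^\#$. If the subspaces $U_i=U^{x^i}$, $i\in\F_p$, cover $V$, then $p=3$ or $7$.
\end{proposition}

\begin{proof}
We identify $W=V/U$ with $\F_s$, with $Q$ acting as its multiplicative group. As $r\ne p$, we may factor out $\bigcap U_i$ and assume that it is zero.

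\emph{Case 1: $r$ is odd.} Let $y_i$ be the involution fixing $i\in\F_p$, so that $y_i$ acts as $-1$ on $V/U_i$. Let $V^-$ be the $(-1)$-eigenspace of $y_0$. A functional vanishing on $V^-+U_i$ is fixed by $y_0$ and negated by $y_i$. It is zero, because $y_0y_i$ has odd order. Thus $V^-\cap U_i$ has index $s$ in $V^-$. But $V^-\cap U_i=V^-\cap U_{-i}$, so $s$ such subspaces cover $V^-$, a contradiction.

So $s=2^d$ and $p$ is a Mersenne prime. We must exclude $d=4$, $d=6$ and $d\ge12$.

\emph{Case 2: $d\ge12$.} Let $D_i\le V^*$ be the annihilator of $U_i$, so $V^*=\sum D_i$. By Theorem \ref{t:facts}(iii), $\dim V\ge s-1$. We claim that the sum of any three of the $D_i$ is direct. The proof uses random sampling, an idea familiar from lower bounds for locally decodable codes \cite{KT}.

Suppose the claim is false. Note that $-1\notin Q$, and that every tournament on three vertices has a vertex of in-degree $1$. After a translation we therefore have $D_0\cap(D_b+D_c)\ne0$ for some $b\in Q$ and $c\in-Q$. (For a relation with only two nonzero terms, take $c=-b$.) Applying $Q$, we attach to each $\phi\in D_0^\#$ a pair $\{b_\phi,c_\phi\}\subset\F_p\setminus\{0\}$ with $\phi\in D_{b_\phi}+D_{c_\phi}$, and these $s-1$ pairs are disjoint.

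Choose independent uniform $\tau_i\in[0,1]$ for $i\in\F_p$, and set $\tau(\phi)=\max(\tau_{b_\phi},\tau_{c_\phi})$. The variables $\tau(\phi)^2$ are independent and uniform. List $D_0^\#$ in increasing order of $\tau(\phi)$. Let $n_k$ be the position at which the span first has dimension $k$, and let $T_k$ be the value of $\tau$ there. The ordering is uniformly random and independent of the order statistics, so $\E T_k^2=\E n_k/s$. Moreover,
$$\E n_k\le\sum_{j<k}\frac{s}{s-2^j}\le k+\frac{2^{k+1}}s\qquad(1\le k\le d).$$
Now build $V^*$ by adding the $D_i$ in increasing order of $\tau_i$. Adding $D_0$ raises the dimension by at most the number of $k$ with $T_k>\tau_0$. By symmetry and the Cauchy--Schwarz inequality,
$$\Big(\frac{s-1}{2s-1}\Big)^2\le\Big(\frac{\dim V}p\Big)^2\le\Big(\sum_{k=1}^d\E T_k\Big)^2\le\frac d{2^d}\Big(\frac{d(d+1)}2+4\Big).$$
For $d\ge12$ the left side exceeds $0.249$, and the right side is at most $984/4096<0.241$. This proves the claim.

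Let $Y$ be the number of $U_i$ that contain a uniformly random vector. By the claim, the first three moments of $Y$ are those of the binomial distribution with parameters $2s-1$ and $1/s$. Hence
$$\E\,(Y-1)(Y-3)(Y-4)=-6(s-1)^2/s^3<0.$$
The cubic is nonnegative at every positive integer, so some vector has $Y=0$.

\emph{Case 3: $p=31$ or $127$.} Take $\sigma\in Q$ with $x^\sigma=x^2$, and let $V_1$ be an irreducible $\la x,\sigma\ra$-submodule. We may identify $V_1$ with $\F_{2s}$, so that $x$ is multiplication by a generator and $\sigma$ is squaring. The projection $\pi:V_1\to W$ is nonzero. Given $j\in Q\setminus\la2\ra$, take $l\in Q$ with $lxl^{-1}=x^j$, and let $\mu$ be the scalar by which $l$ acts on $W$. A vector $\al+\be^l\in V_1\oplus V_1^l$ lies in $U$ if and only if $\pi(\al)=\mu\pi(\be)$. The field element $\be/\al^j$ is constant on $x$-orbits. So it suffices to show that, on the vectors in $U$ with $\al\be\ne0$, it omits a nonzero value.

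Let $p=31$ and $j=5$. Then $\ker\pi=\F_2$, and $\mu$ has order $3$, so one of $\mu^{\pm1}$ acts on $W$ as $\sigma+\sigma^{-1}$. Take logarithms to the base $\xi$, where $\xi^5=\xi^2+1$. Up to the action of $\sigma$, the map $\al\mapsto\al^2+\al^{16}$ acts on the nontrivial cosets of $\F_2$ by
$$\{1,18\}\mapsto\{15,24\},\qquad\{3,29\}\mapsto\{21,25\},\qquad\{7,22\}\mapsto\{9,16\}.$$
According as $\al$ is on the left or on the right, $\log\be-5\log\al$ lies in
$$\{0,4,5,6,10,12,18,19,23,27,30\}\quad\text{or}\quad\{2,4,5,8,17,19,20,22,24,28\},$$
while $\al=\be=1$ gives $0$. Modulo $31$, the first set misses $11\la2\ra=\{11,13,21,22,26\}$ and the second misses $15\la2\ra=\{15,23,27,29,30\}$.

Let $p=127$ and $j=-7$. Now $\sigma$ acts on $W=\F_{64}$ as a scalar in $\F_8$, so $\pi(V_1)$ is a one-dimensional $\F_8$-space, and $\mu\notin\F_8$. The condition therefore says that $\al,\be\in\ker\pi$. This kernel is the sum of $\F_2$ and a $3$-dimensional irreducible $\sigma$-module. A nonzero element $\xi$ of the latter satisfies $\xi^7=\xi+1$ or $\xi^7=\xi^3+1$, whence $\xi+1=\xi^e$ with $e=7$ or $31$. The logarithms of the nonzero elements of $\ker\pi$ form the set $\Sigma=\{0\}\cup\la2\ra\cup e\la2\ra$. Modulo $127$,
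\begin{align*}
7\la2\ra&=\{7,14,28,56,67,97,112\},&31\la2\ra&=\{31,62,79,103,115,121,124\},\\
49\la2\ra&=\{11,22,44,49,69,88,98\},&217\la2\ra&=\{43,45,53,85,86,90,106\}.
\end{align*}
So $\Sigma+7\Sigma$ omits $5$ if $e=7$, and omits $3$ if $e=31$.
\end{proof}

\section{A reduction theorem}\label{s:red}

\begin{theorem}\label{t:red}
Let $G$ be imprimitive with $\kappa(G)=2$. Then either $(G,H)$ is in Table \ref{tab:1}, or $G$ induces $7{:}3$ on a system of seven blocks. Every group in Table \ref{tab:1} has $\kappa(G)=2$.
\end{theorem}

The last assertion is immediate for the first five rows, and the others are checked in Proposition \ref{p:one}. We prove the first assertion by induction on $n$.

\subsection{Preliminaries}

Choose $L<G$ containing $H$ as a maximal subgroup. If $G$ has an abelian minimal normal subgroup $A$, then $HA\ne G$ and we choose $L\le HA$. Let $N$ be the core of $L$, and use bars for images modulo $N$. Then $\bar G$ acts faithfully on $t=|G:L|$ blocks. Preimages of derangements of $\bar G$ are derangements, so $\kappa(\bar G)\le2$. By induction, we may assume that $(\bar G,\bar L)$ appears in Theorem \ref{t:BT}(i) or in parts (i)--(iv) of Theorem \ref{t:main}.

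Suppose $N=1$. By the choice of $L$, the action on blocks is not primitive affine. Theorem \ref{t:BT}(iii) handles almost simple groups. Otherwise $(G,L)$ is a soluble entry of Table \ref{tab:1}, and $H$ meets every $G$-class that $L$ meets. By inspection no proper subgroup of $L$ does so. From now on, $N\ne1$.

\begin{lemma}\label{l:abelian}
Every minimal normal subgroup of $G$ contained in $N$ is abelian.
\end{lemma}

\begin{proof}
Suppose $T^m\le N$ is minimal normal, with $T$ nonabelian simple. Let $\bar x$ be any derangement of $\bar G$. By Theorem \ref{t:facts}(i), $xN$ meets both classes of derangements. Hence $\kappa(\bar G)=1$ and $N$ contains no derangement, so $m>1$ by Theorem \ref{t:facts}(ii).

Each cycle of $x$ on the simple factors determines an $\Aut(T)$-class, that of its cycle product, and the multiset of these classes is a conjugacy invariant. Multiplying $x$ by elements of $T^m$ varies the cycle products independently through cosets of $T$. Each such coset meets at least two classes, again by Theorem \ref{t:facts}(i). Order the classes, and raise the cycle products one at a time from the least possible class to the greatest. If there are $c$ cycles, this gives $c+1$ different multisets. So $c=1$.

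The derangements of $\bar G$ have a common prime order $p$. Let $R$ be a Sylow $p$-subgroup of $G$. Then $\bar R^\#$ consists of derangements, so all elements of $R\setminus N$ induce $m$-cycles. A maximal subgroup of $R$ containing the stabiliser of a factor is intransitive, and so lies in $N$. Hence $|\bar R|=p$, and $\bar R$ is self-centralising in $\bar G$.

Take $x\in R\setminus N$. It follows that $xN$ is the union of two $N$-classes. Their sizes divide $|N|$, so both are $|N|/2$, and $|C_G(g)|=2p$ for all $g\in xN$. If $p$ is odd, then $x$ has order $p=m$ and centralises a copy of $T$, which is absurd. If $p=2$, then $m$ is even and $g^4=1$ for all $g\in xN$. So every element of some coset of $T$ in $\Aut(T)$ has square $1$, and $T$ is abelian, a contradiction.
\end{proof}

Let $V\ne1$ be the Fitting subgroup of $N$. On each block it induces a nontrivial nilpotent normal subgroup of a primitive group. So $V$ is an elementary abelian $r$-group for some prime $r$, and $L=HV$. Set $U=H\cap V$ and $W=V/U$. Then $W$ is an irreducible $L$-module, and $L$ acts on its block as an affine group with translation group $W$. Call an element of $\bar L$ \emph{isolated} if it fixes only one block. For $w\in W^\#$, let $\bar L_w$ be the image in $\bar L$ of the stabiliser of $w$.

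\begin{lemma}\label{l:basic}\mbox{}
\begin{itemize}
\item[{\rm(i)}] For $y\in L$, the proportion of elements of $yV$ with a fixed point in the block of $L$ is $1/|C_W(y)|$.
\item[{\rm(ii)}] $V$ contains more than $|V|(1-t/|W|)$ derangements.
\item[{\rm(iii)}] Suppose $L$ contains no derangement of $G$. Then $|W|<t$, and no $\bar L_w$ contains an isolated element. If $J\le\bar L$ is semiregular on the other $t-1$ blocks, then $|J|$ divides $|W|-1$, and so $|J|\ne t-1$.
\item[{\rm(iv)}] If $xN$ lies in one class, then $|C_G(x)|=|C_{\bar G}(\bar x)|$. If this number is prime, then $C_N(x)=1$ and $V=N$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $w\mapsto w^y+c$ has a fixed point if and only if $c\in[W,y]$, which gives (i). The non-derangements in $V$ lie in $t$ conjugates of $U$, which gives (ii). The first two assertions of (iii) follow. Also, $J$ meets every $\bar L_w$ trivially, so $|J|$ divides $|\bar L:\bar L_w|$, which divides the length of the orbit of $w$. For (iv), compare class sizes and apply Thompson's theorem.
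\end{proof}

\subsection{One class on the blocks}

\begin{proposition}\label{p:one}
The conclusion of Theorem \ref{t:red} holds if $\kappa(\bar G)=1$.
\end{proposition}

\begin{proof}
In each case $\bar L$ has a subgroup that is regular on the other $t-1$ blocks. So $L$ contains derangements, by Lemma \ref{l:basic}(iii). These lie in a single $G$-class $\mathcal D$, and the preimages of the derangements of $\bar G$ form the other class. Note that if $g\in\mathcal D$ then all generators of $\la g\ra$ lie in $\mathcal D$. If $\bar G$ is almost simple then $V=N$ by Lemma \ref{l:basic}(iv), so $W$ is an $\bar L$-module.

Suppose $(\bar G,\bar L)=(A_5,D_{10})$. Elements of order $5$ are isolated and are not conjugate to their squares, so they are fixed-point-free on $W$. Thus $|W|\ge11$, and $N$ contains a derangement. An involution $\bar y\in\bar L$ fixes two blocks, and $|C_W(y)|=|W|^{1/2}>2$ by Theorem \ref{t:facts}(iii). So $yN$ also contains a derangement, a contradiction.

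Suppose $\bar G={\rm L}_2(8){:}3$, and let $J=9{:}3$ be the Sylow $3$-subgroup of $\bar L$. All elements of $J^\#$ are isolated. Those outside ${\rm L}_2(8)$ are not real, so they are fixed-point-free on $W$, and $r\ne3$. A group $3^2$ cannot act semiregularly on the nonzero vectors of a nonzero module. Apply this to $\Omega_1(J)$ on $W$, and then to $J/Z(J)$ on $C_W(Z(J))$. It shows that $J\cap{\rm L}_2(8)\cong\Z_9$ fixes a nonzero vector. So $\bar{\mathcal D}$ contains elements of orders $3$ and $9$, a contradiction.

Now let $\bar G$ be sharply $2$-transitive of degree $t=p^a$, and let $P$ be the preimage of its socle. All elements of $\bar L^\#$ are isolated. We consider the three cases of Lemma \ref{l:camina}.

(a) Here $V=N$, and $V_0=N\cap Z(P)\ne1$. Since $G=HP$, the subgroup $H\cap V_0$ is normal in $G$, and so is trivial. Thus $V_0^\#\subseteq\mathcal D$ and $V_0\cong W$. For $x\in P\setminus N$ we have $|V_0|<|C_G(x)|=t$, so $\bar L$ is not semiregular on $W^\#$. Hence $L\setminus N$ also contains a derangement, a contradiction.

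(b) Here $t=p\ne r$ and $V=N$. If $p=2$ then $N$ is inverted, so $H=1$ and $G=S_3$. Let $p$ be odd. Then $N$ is a free module for $\bar L\cong\Z_{p-1}$. Distinct elements of $\bar L$ are not conjugate in $\bar G$, so by Lemma \ref{l:basic}(i) the kernel of $\bar L$ on $W$ has order at most $2$.

If this kernel is trivial, then $|W|\equiv1\pmod{p-1}$, so $r$ is odd and $|W|\ge2p-1$. A $G$-class in $N$ has size at most $p(p-1)$, and Lemma \ref{l:basic}(ii) gives $r^{p-1}\le|N|<p(2p-1)$. This is false for distinct odd primes $p$ and $r$.

So the kernel is $\la\bar y\ra\cong\Z_2$. At least half the elements of $yN$ are derangements. They form one $L$-class, of size at most $|L|/(2|C_N(y)|)$. Hence
$$r^{(p-1)/2}\le|N|^{1/2}=|C_N(y)|\le p-1,$$
so $r=2$ and $p\le5$. If $p=5$ then $\bar L\cong\Z_4$ acts trivially on $W$, which is not allowed. Therefore $p=3$, $|N|=4$, and $G=S_4$ has degree $6$.

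(c) Here $V$ is the Frobenius kernel of $P$, $G/V\cong\SL_2(3)$ and $L/V\cong\Z_6$. Elements of $L\setminus N$ are not real, so they are not derangements. Thus $L/V$ is faithful on $W$, which gives $r\ge5$ and $|W|\ge7$. By Lemma \ref{l:basic}(ii), $3|V|/7<24$. As $\dim V$ is even, $|V|=25$ or $49$, and $G=V{:}\SL_2(3)$ with $H=U{:}\Z_6$.

If $|V|=25$ then $U=1$, and $\SL_2(3)$ is regular on $V^\#$. If $|V|=49$, there are two conjugacy classes of subgroups $\SL_2(3)$ in ${\rm GL}_2(7)$. In either case $U$ is an eigenline of an element of order $3$, whose eigenvalue on the other eigenline $U'$ is not $1$. This determines $U$ up to the action of the normaliser of $\SL_2(3)$. The $24$ derangements in $V$ lie on the four conjugates of $U'$, and they form one orbit. In all three groups, the derangements outside $V$ are the elements of order $4$, which form one class. These are the last three rows of Table \ref{tab:1}.
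\end{proof}

\subsection{Two classes on the blocks}

Now assume $\kappa(\bar G)=2$. Then $L$ contains no derangement of $G$, and Lemma \ref{l:basic}(iv) applies to every derangement $x$.

\begin{proposition}
The conclusion of Theorem \ref{t:red} holds if $\bar G$ is primitive affine.
\end{proposition}

\begin{proof}
Write $t=p^a$. Suppose $\bar G$ is as in Theorem \ref{t:main}(i), so $p$ is odd. Lemma \ref{l:basic}(iii) gives $|W|=(t+1)/2$, so $r\ne p$. By Lemma \ref{l:camina}, $t=p$ and an element of order $p$ is fixed-point-free on $N=V$. Proposition \ref{p:cover} now gives $p=3$ or $7$. If $p=7$ then $\bar G=7{:}3$. If $p=3$ then $|N|\le2^3$, so $|N|=4$ and $G=A_4$.

Suppose $\bar G$ is as in Theorem \ref{t:main}(ii). Elements of $\bar L$ that are not isolated have order at most $2$, so each $\bar L_w$ is an elementary abelian $2$-group. It has a common eigenvector on the socle of $\bar G$, so $|\bar L_w|\le4$, and $|\bar L_w|\le2$ if $p=2$. Since $|W|<t$, we must have $p$ odd, $|\bar L_w|=4$ and $|W|=(t+1)/2$. The three involutions of $\bar L_w$ generate two-point stabilisers, so they are conjugate, and they have no common nonzero fixed vector. Hence $t=e^3$ for some odd $e\ge3$. But $\frac{e+1}2(e^2-e+1)$ is not a prime power. Indeed, the highest common factor of the two factors divides $3$, while $e^2-e+1$ exceeds $3$ and is not divisible by $9$.
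\end{proof}

\begin{proposition}
The pair $(\bar G,\bar L)$ is not in Theorem \ref{t:main}{\rm(iii)}.
\end{proposition}

\begin{proof}
For $(A_5,A_4)$, $(S_5,S_4)$, $(A_6,3^2{:}4)$, $(A_6,A_5)$, $(S_6,3^2{:}D_8)$ and $({\rm L}_2(7),7{:}3)$, some subgroup of $\bar L$ is regular on the other $t-1$ blocks. This contradicts Lemma \ref{l:basic}(iii).

For $({\rm L}_2(7),S_4)$, elements of orders $3$ and $4$ are isolated. So $|\bar L_w|\le4$ and $|W|\ge7=t$, a contradiction. For $({\rm L}_3(4),2^4{:}A_5)$, elements of orders $4$ and $5$ are isolated. So $|W|\equiv1\pmod{10}$, and $|W|=11$. Then $L'$ centralises $W$, and $\bar L_w=\bar L$ because $\bar L$ is perfect, a contradiction.

In the other four cases there is a derangement $x$ with $|C_G(x)|=5$ or $7$. So $V=N$ and $C_N(x)=1$.

Let $\bar G={\rm M}_{10}$, and let $\bar g$ have order $3$, so that $|C_G(g)|=9$. If $r\ne3$ then $3^2$ is semiregular on $N^\#$, which is impossible. If $r=3$ then $|N|\ge3^4$, since $x$ has order $5$. So $|C_N(g)|\ge9$ and $|C_G(g)|\ge27$, a contradiction.

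There remain $(A_5,D_6)$, $(S_5,D_{12})$ and $({}^2B_2(8){:}3,5{:}4\times3)$. Let $\bar y\in\bar L$ be an involution in the socle of $\bar G$. It fixes $f=2$, $2$ or $16$ blocks respectively, and its centraliser permutes them transitively. The elements of odd prime order in $\bar L$ are isolated, so they are fixed-point-free on $W$. By Theorem \ref{t:facts}(iii), $|C_W(y)|=|W|^{1/2}\ge f$. (In the last case, $W$ has dimension at least $4$ over the field generated by the central element of order $3$.) By Lemma \ref{l:basic}(i), each element of $yN$ therefore has fixed points in exactly one block.

By the Frattini argument, we may choose $x$ and $y$ so that $y$ is an involution inverting $x$. Then $N$ is a free $\la y\ra$-module, so all involutions in $yN$ are $N$-conjugate, and $C_G(y)$ maps onto $C_{\bar G}(\bar y)$. Hence $y$ has fixed points in all $f$ blocks, a contradiction.
\end{proof}

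The next result completes the proof of Theorem \ref{t:red}.

\begin{proposition}
The pair $(\bar G,\bar L)$ is not in Table \ref{tab:1}.
\end{proposition}

\begin{proof}
Suppose $\bar G=\bar K{:}\SL_2(3)$ with $|\bar K|=25$ or $49$. Apply Lemma \ref{l:camina} to the preimages of $\bar K{:}2$ and $\bar K{:}Q_8$. It shows that the preimage $K$ of $\bar K$ is abelian. But a derangement in $K$ has centraliser of order $|\bar K|$, so $N=1$, a contradiction.

In the other cases there is a derangement $x$ with $|C_G(x)|=3$, so $V=N$. If $\bar G=S_3$, an involution with centraliser of order $2$ inverts $N\la x\ra$. So this group is abelian, and $N=1$. If $\bar G=A_5$ and $\bar y$ is an involution inverting $\bar x$, then $|C_G(y)|=4$. So $|N|^{1/2}=|C_N(y)|\le2$ and $A_5$ centralises $N$, which is absurd.

Let $\bar G=A_4$ or $S_4$, and let $K$ be the preimage of $O_2(\bar G)$. Then $C_K(x)=1$, so $K$ is nilpotent. If $r$ is odd, then $KL$ normalises $U$, and three subgroups of index at least $3$ cover $N$. So $K$ is a $2$-group.

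If $\bar G=S_4$, some derangement has centraliser of order $4$. The Sylow $2$-subgroups of $G$ then have maximal class, so $K$ is cyclic, dihedral or generalised quaternion. As $C_K(x)=1$, this forces $|K|=4$ and $N=1$.

If $\bar G=A_4$ then $|W|=2$. An element $y\in L\setminus N$ fixes two blocks, whose union $\Gamma$ is a $K$-orbit. By Lemma \ref{l:basic}(i), each element of $yN$ has fixed points in exactly one of them. So $N$ induces a group of order $2$ on $\Gamma$, and likewise on each $K$-orbit. Thus $N\le Z(K)$ and $|K'|\le2$, whence $K'=1$. But then $K$ acts regularly on $\Gamma$ modulo its kernel, whereas $y$ fixes two of the four points.
\end{proof}

\section{Seven blocks}\label{s:seven}

Let $F=\la x,y\ra\cong7{:}3$, where $x^7=y^3=1$ and $x^y=x^2$. A \emph{pair} $(N,U)$ consists of a $2$-group $N\ne1$ on which $F$ acts with $C_N(x)=1$, and a $y$-invariant subgroup $U\ge C_N(y)$ that is core-free in $NF$. The pair is \emph{good} if every element of $N$ has an $NF$-conjugate in $U$.

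\begin{lemma}\label{l:pair}
The imprimitive groups with $\kappa(G)=2$ that induce $7{:}3$ on seven blocks are precisely the groups $G=NF$ with $H=U\la y\ra$, where $(N,U)$ is a good pair.
\end{lemma}

\begin{proof}
Given such a group, let $N$ be the kernel on the blocks. The derangements are the preimages of the elements of order $7$, and they have centralisers of order $7$. So $N$ is nilpotent, and $G=N{:}F$ by the Frattini argument. We may assume $y\in H$, so $H=U\la y\ra$ with $U=H\cap N$, and $N$ is transitive on the block fixed by $y$. The elements of $yN$ have on average one fixed point, so each has exactly one. In particular $C_N(y)\le U$.

If a prime $r$ divides $|N|$, then $U$ lies in a $y$-invariant normal subgroup $U_1<N$ with $N/U_1$ an elementary abelian $r$-group. Seven conjugates of $U_1$ cover $N$, and $y$ is fixed-point-free on $N/U_1$ as in Lemma \ref{l:basic}(i). So $|N:U_1|=4$ and $r=2$.

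Conversely, for a good pair, each coset $x^{\pm1}N$ lies in one class, and each element of $y^{\pm1}N$ is conjugate into $C_N(y)\la y\ra$. So $\kappa(G)=2$.
\end{proof}

\subsection{Preliminaries}

Write $\F_8=\F_2(\ze)$ with $\ze^3=\ze+1$, and $\F_4=\F_2(\om)$. In this section a \emph{module} is a finite $\F_2F$-module on which $x$ is fixed-point-free. Every module is a direct sum of copies of $X_1$ and $X_6$. Here $X_j=\F_8$, with $x$ acting as multiplication by $\ze^j$ and $y$ as squaring. Both are absolutely irreducible. They are interchanged by the automorphism $x\mapsto x^{-1}$, $y\mapsto y$ of $F$, which we call \emph{the symmetry}.

A \emph{mark} on a module $X$ is an additive map $f:X\to\F_4$ with $f(u^y)=\om f(u)$. The marks on $X_j$ are the scalar multiples of the map $\rho$ given by
$$\begin{array}{c|ccccccc}
\al&1&\ze&\ze^2&\ze^3&\ze^4&\ze^5&\ze^6\\ \hline
\rho(\al)&0&1&\om&1&\om^2&\om^2&\om
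\end{array}$$
So a mark has the form $\sum c_i\rho(\al_i)+\sum d_j\rho(\be_j)$, with coordinates $\al_i\in X_1$ and $\be_j\in X_6$. Its \emph{rank} is $\dim_{\F_2}\la c_i\ra+\dim_{\F_2}\la d_j\ra$. It is \emph{faithful} if its kernel contains no nonzero submodule, and \emph{covering} if its kernel meets every $x$-orbit. A nonzero vector of the kernel is \emph{solitary} if no other vector in its $x$-orbit lies in the kernel. For example, if $f$ is nonzero on an irreducible submodule, then the nonzero $y$-fixed vector of that submodule is solitary.

Up to isomorphism, scalars and the symmetry, the faithful marks of rank $1$ or $2$ are as follows. The symmetry interchanges ${\rm III}_\om$ and ${\rm III}_{\om^2}$.
$$\begin{array}{llll}\hline
\text{Type}&X&f&u_0\\ \hline
{\rm I}&X_1&\rho(\al)&\\
{\rm II}&X_1\oplus X_1&\rho(\al)+\om\rho(\be)&(\ze^2,\ze)\\
{\rm III}_S\ (S=\om^k)&X_1\oplus X_6&S\rho(\al)+\rho(\be)&(\ze,\ze^{2^k})\\ \hline
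\end{array}$$
In types II and III, $\ker f=C_X(y)\oplus\{0,u_0,u_0^y,u_0^{y^2}\}$.

\begin{lemma}\label{l:marks}
A mark is covering if and only if its rank is at most $2$. The vector $u_0$ is solitary in type {\rm II}, and $u_0+(1,1)$ is solitary in type {\rm III}.
\end{lemma}

\begin{proof}
We may assume that $f$ is faithful. In types I and II, the map $\theta\mapsto f(\theta u)$ from $\F_8$ to $\F_4$ is additive, so it has a nontrivial kernel. For $u=u_0$ it is onto, so $u_0$ is solitary.

In type III, the $x$-orbit of a vector with $\al\be\ne0$ is determined by $\al\be$. The logarithms of $\al\be$ at $u_0$, $u_0+(1,0)$, $u_0+(0,1)$, $u_0+(1,1)$ are
$$2,4,4,6\quad(k=0),\qquad3,5,0,2\quad(k=1),\qquad5,0,6,1\quad(k=2).$$
Since $y$ doubles logarithms and $(1,1)\in\ker f$, both assertions follow for this type.

If the rank is at least $3$, we may restrict to a submodule and assume that $f=\rho(\al_1)+\om\rho(\al_2)+\rho(\be)$ on $X_1\oplus X_1\oplus X_6$. Every additive map $h:\F_8\to\F_4$ has the form $\theta\mapsto\rho(\al_1\theta)+\om\rho(\al_2\theta)$. The one with $h(1)=h(\ze)=h(\ze^2)=1$ satisfies $h(\theta)\ne\rho(\theta^{-1})$ for all $\theta\ne0$. So the $x$-orbit of the corresponding vector $(\al_1,\al_2,1)$ misses $\ker f$.
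\end{proof}

Call a bilinear or quadratic map with values in $\F_4$ \emph{admissible} if it is the composite of an $F$-equivariant map of the same kind, into some module, with a covering mark. (Bilinear and quadratic are meant over $\F_2$.)

Write maps into $X_j$ as polynomials of degree at most $7$ in each coordinate. Such a map is equivariant precisely when its coefficients lie in $\F_2$ and its monomials have \emph{weight} $j$, meaning that $x$ multiplies them by $\ze^j$. So an admissible map is a sum $\sum c_\mu\rho(\mu)$ over monomials $\mu$ of weights $1$ and $6$. By Lemma \ref{l:marks}, the $\F_2$-spans of the coefficients in the two weights have dimensions adding up to at most $2$. We call this the \emph{rank condition}. It applies jointly to maps that come from the same mark.

\begin{lemma}\label{l:tensor}
Let $\ep$ be a nonzero $y$-invariant functional on a module $X$, and let $f$ be a nonzero mark on a module $Y$. Then $(u,u')\mapsto\ep(u)f(u')$ is not admissible.
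\end{lemma}

\begin{proof}
We may take $X$ and $Y$ irreducible. The $x$-conjugates $\ep_i$ of $\ep$ are the seven nonzero elements of $X^*$. The kernels of the corresponding conjugates of $f$ are spanned by the seven nonzero vectors $\eta_i$ of $Y$. If the map were admissible, then each isomorphism $T\in{\rm Hom}(X^*,Y)=X\otimes Y$ would satisfy $T\ep_i=\eta_i$ for some $i$. But the number of such $i$ has average $1$ over all isomorphisms and is sometimes greater, so it is sometimes $0$.
\end{proof}

\begin{lemma}\label{l:III}
Let $(X,f)$ have type ${\rm III}_S$. Let $B$ be an admissible alternating form on $X$ such that $B((1,0),\cdot)$ and $B((0,1),\cdot)$ are nonzero multiples of $f$. Up to a scalar and the symmetry, $S=\om$ and $B$ is the polar form of $\rho(\be^6+\al^2\be)+\om\rho(\al^6)$. In particular, $B(u_0,\cdot)\ne0$.
\end{lemma}

\begin{proof}
Listing monomials, we see that $B$ is the polar form of
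$$a_1\rho(\be^6)+a_2\rho(\al^2\be)+b_1\rho(\al^6)+b_2\rho(\al\be^2).$$
The hypotheses say that $b_1=S(a_2+\om b_2)\ne0$ and $Sa_1=\om a_2+b_2\ne0$. By the rank condition, $a_2\in\{0,a_1\}$ and $b_2\in\{0,b_1\}$. If both are nonzero then $S^2+\om S+1=0$, which has no solution in $\F_4$. By the symmetry we may take $b_2=0$. Then $a_2=a_1$, $S=\om$ and $b_1=\om a_1$. Finally, $B(u_0,(\ze,0))=\om^2a_1$.
\end{proof}

We need one more observation. Suppose $b$ is bilinear, $b(z^y,u^y)=\om b(z,u)$, and $b(z,\cdot)$ vanishes on the kernel of a nonzero mark $f$. Then
\begin{equation}\label{e:cd}
b(z,\cdot)=cf+df^2\qquad(c,d\in\F_4).
\end{equation}
Here $d=0$ if $z^y=z$, and $c=0$ if $z+z^y+z^{y^2}=0$. The map is onto if and only if exactly one of $c,d$ is nonzero. If both are nonzero, its image is $\{0,c^2/d\}$.

\subsection{A bound on the degree}

Let $(N,U)$ be a good pair and $G=NF$. If $A/A_0$ is a $G$-invariant elementary abelian central section of $N$, then it is covered by seven conjugates of the image of $U\cap A$. This image contains the fixed points of $y$, so it has index $1$ or $4$. Thus
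\begin{equation}\label{e:section}
\text{the image of $U\cap A$ in $A/A_0$ is the kernel of a covering mark.}
\end{equation}

Take an unrefinable chain $N=U_0>U_1>\dots>U_\ell=U$ of $y$-invariant subgroups. Each $U_i$ is the kernel of an epimorphism $f_i:U_{i-1}\to\F_4$ with $f_i(u^y)=\om f_i(u)$, so $n=7\cdot4^\ell$. Let $N_i$ be the core of $U_i$ in $G$. Then $N_{i-1}/N_i$ is elementary abelian, and $(N/N_i,U_i/N_i)$ is a good pair. Let $v\in C_N(y)$ be any element that maps to a nonzero vector in an irreducible submodule of $N/N_1$.

\begin{lemma}\label{l:step}
Let $2\le i\le\min(\ell,3)$ and $K=N_1\cap U_{i-1}$. After rescaling $f_i$, we have
$$f_i([v,g])=f_{i-1}(g),\qquad f_i([u,g])=\theta\ep(u)f_{i-1}(g)\qquad(g\in U_{i-2},\ u\in K),$$
where $\theta\in\{\om,\om^2\}$, and $\ep:K\to\F_2$ is a $U_{i-2}\la y\ra$-invariant homomorphism with $\ep(v^2)=0$.
\end{lemma}

\begin{proof}
For $u\in U_{i-1}$ define $\hat u:\F_4\to\F_4$ by $\hat u(f_{i-1}(g))=f_i(u^g)$. The map $u\mapsto\hat u$ is a homomorphism. By \eqref{e:section}, $UN_1=U_1$, so $\hat K\ne0$. Since $\hat K$ is invariant under translations and under $y$, it contains the constant functions.

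Every element of $vK$ is conjugate into $U_i$. The image of $v$ is solitary, so the conjugating element may be taken in $N$. If $i=3$, the case $i=2$ shows that it then lies in $U_1$. So every function in $\hat v+\hat K$ has a zero. Adding constants, we see that each is a permutation of $\F_4$, and so has the form $c_0+c_1a$ or $c_0+c_2a^2$.

As $v$ is fixed by $y$, we may rescale so that $\hat v(a)=a$. If a function in $\hat K$ involved $a^2$, then $a^2\in\hat K$ by $y$-invariance. But $a+a^2$ is not a permutation. So the functions in $\hat K$ have the form $c_0+c_1a$, and the coefficients $c_1$ form a subgroup of $\F_4$ not containing $1$. The lemma follows.
\end{proof}

\begin{lemma}\label{l:central}
If $\ell\ge2$ then $N_1/N_2$ is central in $N/N_2$.
\end{lemma}

\begin{proof}
We may assume $\ell=2$. Take $i=2$ in Lemma \ref{l:step}, and let $Z$ be the core of $\ker\ep$ in $G$. Then $[N_1,N]\le Z$. Also $[Z,N]\le U$, so $[Z,N]=1$. Commutation thus induces a bilinear map $N_1/Z\times N/N_1\to Z$, whose composite with $f_2$ is admissible by \eqref{e:section}. Lemma \ref{l:tensor} gives $\ep=0$, so $Z=N_1$.
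\end{proof}

\begin{proposition}\label{p:height}
We have $\ell\le2$.
\end{proposition}

\begin{proof}
Otherwise we may assume $\ell=3$. Let $M$ be a minimal $F$-invariant subgroup mapping onto a given irreducible submodule of $N/N_1$. By complete reducibility, $M/\Phi(M)$ is irreducible. Take $v\in M$. By Lemma \ref{l:step}, the elements $g$, $[v,g]$ and $[v,[v,g]]$, for $g\in M$, show that $MU=N$. So $MF$ is transitive and $(M,U\cap M)$ is a good pair with $\ell=3$. We may therefore assume that $N/\Phi(N)=X_1$ and $f_1=\rho$.

Put $P_1=N$, $P_{j+1}=[P_j,N]P_j^2$ and $\Lambda_j=P_j/P_{j+1}$. Then $P_2=N_1$. By Lemma \ref{l:central}, $P_3\le N_2$, so $P_3$ is elementary abelian. The module $\Lambda_2$ is generated by the image of $v^2$. It is therefore a quotient of $Y=X_1\oplus X_6$, with squaring on $\Lambda_1$ given by $\ga\mapsto(\ga,\ga^6)$. We regard maps on $\Lambda_2$ as maps on $Y$. The commutator of $v$ and $\ga$ is $(0,\ga^2+\ga^4)$, so Lemma \ref{l:step} gives
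$$f_2(\al,\be)=S\rho(\al)+\rho(\be)$$
for some $S\in\F_4$. If $S=0$, put $u_0=(\ze,0)$. Let $\ep$ be as in Lemma \ref{l:step} with $i=3$.

\emph{Step 1: $P_2$ is abelian.} Suppose $j\ge3$ is maximal with $\ep(P_j)\ne0$. Then $[P_{j+1},P_2]$ lies in $U$, so it is trivial, and also $[P_j,P_3]=1$. Hence commutation induces a bilinear map $\Lambda_j\times\Lambda_2\to Z(N)\cap P_3$, which contradicts Lemma \ref{l:tensor}. So $\ep(P_3)=0$ and $P_3\le Z(P_2)$. It follows that $P_2'\le Z(N)$, and $B(z,z')=f_3([z,z'])$ is an admissible alternating form on $Y$. For $z\in\ker f_2$ we have $B(z,\cdot)=\theta\ep(z)f_2$.

Suppose $\ep\ne0$. Since $\ep(1,1)=0$ and $\ep$ is $y$-invariant, we have $\ep(1,0)=\ep(0,1)=1$ and $\ep(u_0)=0$. If $S\ne0$, this contradicts Lemma \ref{l:III}. If $S=0$, the restriction of $B$ to $X_1\times X_6$ contradicts Lemma \ref{l:tensor}. So $\ep=0$, and $B$ factors through the exterior square of $Y/\ker f_2$, on which $y$ is trivial. Hence $B=0$ and $P_2'=1$.

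\emph{Step 2: $P_4=1$.} Suppose $m\ge4$ is maximal with $P_m\ne1$, so that $f_3(P_m)\ne0$. For $u\in P_2$ and $g\in N$, we have $[u^2,g]=[u,g]^2=1$ and $[u,g,g]=[u,g]^{-2}=1$. Hence $P_m$ is generated by the values of the trilinear map $[u,g,h]$ on $\Lambda_{m-2}\times X_1\times X_1$, which is alternating in $g$ and $h$. Also $f_3([u,g,v])=0$, since $[u,g]$ and $v$ lie in $U_2$. Therefore $f_3([u,g,h])=f(u)\ep'(g\wedge h)$, where $f$ is a nonzero mark and $\ep'$ is the functional on $\bigwedge^2X_1\cong X_6$ with kernel $v\wedge X_1$. This contradicts Lemma \ref{l:tensor}.

\emph{Step 3: the final contradiction.} Now $f_3$ is a covering mark on $P_3$. For $z=(\al,\be)\in Y$ and $\ga\in X_1$, put $b(z,\ga)=f_3([z,\ga])$. Listing monomials and using $[g^2,g]=1$, we get
\begin{align*}
b(z,\ga)&=A\rho(\al^4\ga^4+\be\ga^2)+C\rho(\al^2\ga^4+\al^4\ga^2)+D\rho(\al^2\ga^4+\be^2\ga),\\
f_3(z^2)&=A'\rho(\al)+C'\rho(\be).
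\end{align*}
The identity $[v^2,h]=[v,h]^2[v,h,v]$ gives $C'=C$. The rank condition is $\dim\la A,A'\ra+\dim\la C,D\ra\le2$. By Lemma \ref{l:step}, $b(\cdot,1)=f_2$. Also $f_3(z^2)$ vanishes on $\ker f_2$. These facts give
$$A=1+\om D,\qquad S=C+\om^2(1+D),\qquad A'=CS.$$
Substituting, we find that $b((0,1),\cdot)=\om(1+D)\rho$ and $b((1,1),\cdot)=(1+C)\rho$, and that
$$b(u_0,\ze)=1,\quad\om^2D,\quad\om(1+D),\quad\om^2+D\qquad\text{for }S=0,\ 1,\ \om,\ \om^2\text{ respectively}.$$

If $z$ is solitary, then every element of the corresponding coset of $P_3$ is $N$-conjugate into $U$, so $b(z,\cdot)$ is onto. Taking $z=(0,1)$ gives $D\ne1$. If $S=0$, then $u_0+(0,1)$ is solitary, but both of its coefficients in \eqref{e:cd} are nonzero. So $S\ne0$, and $u_0+(1,1)$ is solitary. By \eqref{e:cd}, either $C=1$ or $b(u_0,\ze)=0$. In the second case $(S,C,D)=(1,\om,0)$ or $(\om^2,\om,\om^2)$.

In all cases $C$ and $A'$ are nonzero, so $D\in\{0,C\}$ and $A\in\{0,A'\}$. This leaves only $D=0$ and $\{C,S\}=\{1,\om\}$. But then $A=1$ and $A'=\om$, a contradiction.
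\end{proof}

\subsection{The fourteen groups}

If $\ell=1$, then $N$ is a module $X$, and $U$ is the kernel of a faithful covering mark $f_1$. By Lemma \ref{l:marks} there are four such groups.

Let $\ell=2$. By Lemma \ref{l:central}, $N$ is a central extension of the module $Z=N_1$ by the module $X=N/N_1$. These carry faithful covering marks $f_2$ and $f_1$. Squaring is an equivariant quadratic map $\sq:X\to Z$. Let $q=f_2\circ\sq$, with polar form $B$. Then
\begin{equation}\label{e:q}
\text{$q$ vanishes on $\ker f_1$, and $B(u,\cdot)$ is onto for every solitary $u\in X$.}
\end{equation}

Conversely, suppose such data are given. The map $\sq$ determines a central extension $N$. By the Schur--Zassenhaus theorem, the action of $F$ lifts to $N$, uniquely up to isomorphism. We obtain a pair by choosing a $y$-invariant subgroup $U$ with $U\cap Z=\ker f_2$ and $UZ/Z=\ker f_1$. There is one choice if $f_1$ has type I. Otherwise there are four, obtained from one another by changing the lift of $u_0$ by an element of $Z/\ker f_2=\F_4$.

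Say that $u\in X$ is \emph{covered} if all of its preimages in $N$ are conjugate into $U$. The zero vector is covered, and so is every $u\in\ker f_1$ for which $B(u,\cdot)$ is onto. The pair is good if and only if each $F$-orbit on $X$ contains a covered vector.

\begin{table}[ht]
\small
$$\begin{array}{llllll}\hline
n&(X,f_1)&Z&f_2&\sq&\text{Number}\\ \hline
28&{\rm I},\ {\rm II},\ {\rm III}_1,\ {\rm III}_\om&0&&&4\\
112&{\rm I}&X_6&\rho(\eta)&\al^6&1\\
112&{\rm I}&X_6\oplus X_6&\om\rho(\xi)+\rho(\eta)&(0,\al^6)&1\\
112&{\rm I}&X_1\oplus X_6&S\rho(\xi)+\rho(\eta),\ S\ne0&(0,\al^6)\text{ or }(\al,\al^6)&6\\
112&{\rm II}&X_6&\rho(\eta)&\al^6+\al^4\be^2+\be^6&1\\
112&{\rm III}_\om&X_1\oplus X_6&\rho(\xi)+\om\rho(\eta)&(\be^6+\al^2\be,\ \al^6+\be)&1\\ \hline
\end{array}$$
\caption{The groups in Theorem \ref{t:main}(v). In the fifth row, $U$ is any of the three equivalent good choices found below.}\label{tab:2}
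\end{table}

\begin{proposition}\label{p:list}
Up to permutation isomorphism, the good pairs give exactly the fourteen groups in Table \ref{tab:2}.
\end{proposition}

\begin{proof}
The permutation group determines $N=O_2(G)$, and determines $F$ up to conjugacy. Then $H$ is the only point stabiliser containing $y$, and $U_1$ is the normaliser of $U$ in $N$ when $\ell=2$. So the data are determined up to module isomorphisms, scalars and the symmetry. Since $X_1\oplus X_6$ has no nontrivial automorphism, the entries of the table are distinct. It remains to find the good pairs with $\ell=2$.

\emph{Type {\rm I}.} Here $q=a\rho(\al)+b\rho(\al^6)$, and \eqref{e:q} says that $b\ne0$. The pair is then good. Running through the faithful covering marks $f_2$ gives rows two to four.

\emph{Type {\rm III}.} By Lemma \ref{l:III} we may take $S=\om$ and
$$q=\rho(\be^6+\al^2\be)+\om\rho(\al^6)+a\rho(\al)+b\rho(\be),$$
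where $a\in\{0,1\}$ and $b\in\{0,\om\}$ by the rank condition. Since $q(u_0)=\om^2+a+\om b$, we get $a=0$ and $b=\om$. This is the last row, and $q$ does vanish on $\ker f_1$. The four choices of $U$ are equivalent under the automorphisms $g\mapsto g\,h(gZ)$ with $h\in{\rm Hom}_F(X,Z)$, because $f_2(h(u_0))$ takes all four values.

We check that the pair is good. The nonzero $F$-orbits on $X$ are represented by $(1,0)$, $(0,1)$, $u_0$, $u_0+(1,1)$ and $(1,1)$. We have $B((1,0),\cdot)=B((0,1),\cdot)=f_1$ and $B(u_0,\cdot)\ne0$, so the first four are covered, by \eqref{e:cd}.

Let $u\in C_N(y)$ lift $(1,1)$. Polarising $\sq$ gives $[u,N]=\{(\xi,\xi+\xi^2):\xi\in\F_8\}$. So the $N$-class of $u\cdot(\xi,\eta)$ is determined by $\iota=\eta+\xi+\xi^2$, and $y$ acts on $\iota$ by squaring. The values $0$ and $1$ occur in $C_N(y)\le U$. The subgroup $xUx^{-1}$ meets $uZ$, since $f_1(\ze,\ze^6)=0$. It also contains $(0,\ze),(\ze^3,\ze^3)\in Z$. So on $uZ$ it realises all values of $\iota$ in some coset of $\{0,\ze,\ze^5,\ze^6\}$. Either coset meets both $\{\ze,\ze^2,\ze^4\}$ and $\{\ze^3,\ze^5,\ze^6\}$. Hence $(1,1)$ is covered.

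\emph{Type {\rm II}.} Here
$$q=a_1\rho(\al)+a_2\rho(\be)+a_3\rho(\al^4\be^4)+b_1\rho(\al^6)+b_2\rho(\be^6)+b_3\rho(\al^4\be^2)+b_4\rho(\al^2\be^4).$$
Apply \eqref{e:q} to the three nonzero vectors of $C_X(y)$. After scaling, we get
$$b_1=1,\qquad b_2\in\{1,\om^2\},\qquad b_3=\om^2+\om b_2+\om^2a_3,\qquad b_4=1+b_2+\om^2a_3.$$
As $u_0$ is solitary, $B(u_0,(0,\ze))=\om^2a_3+b_3+b_4$ is nonzero. If $b_2=\om^2$, the rank condition gives $a_3=0$, and this expression vanishes. So $b_2=1$, and the expression equals $1+b_4$, where $b_4=\om^2a_3$. If $a_3\ne0$, the rank condition gives $b_4=1$, which is again impossible. So $a_3=b_4=0$ and $b_3=1$. Now $q(u_0)=\om a_1+a_2=0$, and the rank condition gives $a_1=a_2=0$.

Thus $\sq=\al^6+\al^4\be^2+\be^6$, with values in a submodule $Z_0\cong X_6$ on which $f_2=\rho$. We have $N=N_0\times Z'$, where $N_0$ is the group in the fifth row, and $Z'$ is $0$, $X_1$ or $X_6$.

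The $x$-orbits on $X^\#$ are determined by the ratio $\al/\be$. Only one nonzero $F$-orbit contains no solitary vector. It is regular, and it meets $\ker f_1$ in the $y$-orbits of
$$u_1=u_0+(1,0),\qquad u_2=u_0+(0,1),\qquad u_3=u_0+(1,1).$$
By \eqref{e:cd}, the images $I_k$ of $B(u_k,\cdot)$ are the three subgroups of order $2$ in $\F_4$. If $u_k=(\al_0,\be_0)$, then its commutator with $(\al,0)$ is $(\al_0+\be_0)^2\al^4+\al_0^4\al^2$, which takes four values. So $[u_k,N]=\rho^{-1}(I_k)$ has index $2$ in $Z_0$.

Suppose $Z'=0$. Exactly two $G$-classes lie over this $F$-orbit, and the preimages of $u_k$ in $U$ lie in one of them, say $\mathcal C_k$. The pair is good unless $\mathcal C_1=\mathcal C_2=\mathcal C_3$. Changing $U$ by $w\in\F_4\setminus\{0\}$ changes $\mathcal C_k$ for the two values of $k$ with $w\notin I_k$. So exactly three of the four choices of $U$ are good. The map $(\al,\be)\mapsto(\be,\al+\be)$ preserves $\sq$ and $\ker f_1$. It lifts to an automorphism of $N$ of order $3$ that commutes with $F$, centralises $Z$ and is fixed-point-free on $X$. This automorphism fixes just one choice of $U$, so the three good choices are equivalent.

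Suppose $Z'\cong X_1$. The automorphisms given by ${\rm Hom}_F(X,Z')$ permute the four choices of $U$ transitively. For one of them, the transitive subgroup $N_0F$ has a derangement in $N_0$, by the previous paragraph. So no choice is good.

Suppose $Z'\cong X_6$. We may choose the complement $Z'$ so that $f_2(\eta,\eta')=\rho(\eta+\eta'^{\,y})$. Take $g_k\in F$ with $u_1^{g_k}=u_k$, and put $y_k=g_kyg_k^{-1}$. Let $\psi$ be the functional on $X_6$ with kernel $[u_1,N]$. The preimages of $u_1$ that are conjugate into $U$ form the union of three affine hyperplanes, with linear parts $\psi(\eta)+\psi(\eta'^{\,y_k})$. These functionals are distinct, because $y_k^{-1}y_l$ has order $7$ for $k\ne l$. Their sum is nonzero on $Z_0$. So they are linearly independent, and $u_1$ is not covered.
\end{proof}

Theorem \ref{t:main} follows from Proposition \ref{p:prim}, Theorem \ref{t:red}, Lemma \ref{l:pair} and Proposition \ref{p:list}. Together with Theorem \ref{t:BT}(i), it gives Corollary \ref{c:main}.

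\end{document}
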